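# Hair and lifetime of the static black holes of power-law $f(R)$ gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Images and orbital frequencies of black holes have been proposed as tests of $f(R)\propto R^{1+\epsilon}$ gravity, on the basis of one exact solution at one value of $\epsilon$. We determine all static, spherically symmetric vacuum black holes of this theory with a nondegenerate horizon and nonzero Ricci scalar. At fixed horizon radius, those with a regular exterior form a family labelled by a hair parameter $\eta>0$, and the exact solution is the member $\eta=1$. We prove that every member has infinitely many growing modes when $-1<\epsilon<(3\sqrt{21}-7)/20$. For $|\epsilon|\le 1/20$, we bound the largest growth rate from above and below, with constants independent of $\epsilon$. It follows that a black hole with shadow radius $b$ and e-folding time $\tau>14b$ departs from the Schwarzschild metric by at most $392|\epsilon|(b/\tau)^2(r/2M)^2$. For Sgr A$^\star$ and $\epsilon=-0.01$, the exact solution e-folds in less than 140 s, whereas $\tau$ longer than a year limits the departure to $10^{-7}$ within $100M$.

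## 1 Introduction

Gravitational waves [1] and horizon-scale images [2] have made the neighbourhood of black holes (BHs) a laboratory for General Relativity (GR). Among the alternatives to be tested there, $f(R)$ gravity is one of the simplest [3]. In spherical symmetry, Noether symmetries single out the power laws $f\propto R^{1+\epsilon}$ [4]. These admit the exact BH of Clifton and Barrow (CB) [5], which is conformal to a solution of Chan, Horne and Mann [6].

De Falco et al. [7] studied the CB metric numerically at $\epsilon=-0.01$, through ray tracing, epicyclic frequencies, the shadow and the Poynting–Robertson effect. They found differences of 1.5–4.5% from the Schwarzschild disk image, and epicyclic deviations within current sensitivity. To turn such figures into a test of the theory, one must know which other BHs it admits, and which of them last long enough to be observed.

The static equations have been examined with dynamical-systems methods in Refs. [5,8,9], and most recently by Campbell, Bittencourt and Dunsby [10]. These works identify the possible asymptotic regimes, including the CB attractor. Stability there refers to the radial flow of static solutions, and time-dependent perturbations were left open in Refs. [10,11].

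The Dolgov–Kawasaki criterion [12] warns that a tachyonic scalar may be present. It is decisive on constant-curvature backgrounds such as the Schwarzschild one [13]. When $R$ varies, however, scalar and metric perturbations mix, and a local mass does not settle the question [14]. The closest result known to us is that of Gibbons and Hartnoll [15] on higher-dimensional BHs with product horizons. As we shall see, their mode equation, continued to non-integer dimension, governs the CB solution.

In this paper, we treat the whole family of static BHs, labelled by a hair parameter $\eta>0$. Let $\gamma$ be the largest growth rate of spherical perturbations and $\Omega_{\rm ps}$ the orbital frequency at the photon sphere. Our main result is that, for $0<|\epsilon|\le1/20$ and every $\eta>0$,

$$
\frac{\min(1,\sqrt\eta)}{14}\;\le\;\frac{\gamma}{\Omega_{\rm ps}}\;\le\;4\sqrt\eta . \tag{1}
$$

We also show that the departure from the Schwarzschild metric is controlled by $|\epsilon|\eta$. Equation (1) therefore limits the departure of every long-lived static BH of the theory.

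The paper is organized as follows. In Sect. 2, we classify the BH solutions. In Sect. 3, we derive their shadow and epicyclic frequencies, and bound their distance from the Schwarzschild metric. In Sect. 4, we study perturbations and prove Eq. (1). In Sect. 5, we draw the conclusions.

## 2 Static black holes in power-law $f(R)$ gravity

In this section, we reduce the vacuum equations to three first-order equations and follow their solutions outward from the horizon. We set $8\pi G$ and the speed of light to one. BH masses are quoted as lengths.

### 2.1 The model

We take $f=f_0R|R|^\epsilon$, with $f_0>0$, $\epsilon\ne0$ and $-1<\epsilon<(\sqrt3-1)/2$, and define

$$
\Delta=1-2\epsilon-2\epsilon^2>0,\qquad a=\frac{3\epsilon^2}{\Delta},\qquad \beta=\frac{\epsilon(1+2\epsilon)}{\Delta},\qquad\lambda=1+2a . \tag{2}
$$

By a static BH we mean a static, spherically symmetric vacuum solution with a regular, nondegenerate Killing horizon on which $R\neq0$. We exclude $R=0$ because $f_R$ vanishes or diverges there, and the field equations degenerate.

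As is well known [3], the metric $\tilde g_{\mu\nu}=f_Rg_{\mu\nu}$ and the field $\phi=\sqrt{3/2}\,\ln f_R$ obey

$$
\tilde R_{\mu\nu}=\partial_\mu\phi\,\partial_\nu\phi+V\tilde g_{\mu\nu},\qquad\tilde\Box\phi=V_\phi,\qquad V=\frac{\epsilon R}{2(1+\epsilon)f_R}. \tag{3}
$$

Here $|V|\propto|R|^{1-\epsilon}$. Hence $V_\phi=\ell V$, with $\ell=\sqrt{2/3}\,(1-\epsilon)/\epsilon$ and $a\ell^2=2(1+a)$.

### 2.2 Reduced field equations

We write

$$
d\tilde s^2=-e^{2\alpha}dt^2+e^{-2\alpha}du^2+\rho^2d\sigma^2,\qquad X:=\rho^2e^{2\alpha},
$$

where $d\sigma^2$ is the unit 2-sphere. The horizon is placed at $u=0$. By rescaling $u$ and $t$ we set $X'(0)=1$, where a prime denotes $d/du$. Equations (3) become

$$
(X\alpha')'=-\rho^2V,\qquad (X\rho'/\rho)'=1-\rho^2V,\qquad (X\phi')'=\ell\rho^2V, \tag{4}
$$

together with the constraint

$$
X\left(\frac{\rho'^2}{\rho^2}+\frac{2\alpha'\rho'}{\rho}-\frac{\phi'^2}{2}\right)=1-\rho^2V. \tag{5}
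$$

Let $w:=-\rho^2V/a$ and $q:=\int_0^uw\,du$. Integrating Eqs. (4) from the horizon gives

$$
X\alpha'=\tfrac12+aq,\qquad X\rho'/\rho=u+aq=:H,\qquad X\phi'=-\ell aq . \tag{6}
$$

The definitions of $X$ and $w$ then yield the closed system

$$
X'=1+2u+4aq,\qquad q'=w,\qquad Xw'=2(u-q)w, \tag{7}
$$

with $X(0)=q(0)=0$ and $w(0)=:\eta\neq0$. Setting $r^2=\rho^2/f_R$ and $\Omega^2=X/\rho^4$, the physical metric and its Ricci scalar are

$$
ds^2=r^2\left(-\Omega^2dt^2+\frac{du^2}{X}+d\sigma^2\right),\qquad R=-\frac{6\epsilon(1+\epsilon)}{\Delta}\,\frac{w}{r^2}, \tag{8}
$$

where

$$
\frac{r'}{r}=\frac{u+\beta q}{X},\qquad\frac{\Omega'}{\Omega}=\frac{1/2-u}{X}. \tag{9}
$$

Thus $\eta$ measures the Ricci scalar on the horizon, in units of the horizon radius $r_{\rm h}$.

We shall often use $y:=1+u$ and the coordinate $z$ defined by $dz=du/X$, which tends to $-\infty$ at the horizon. Equations (7) integrate to

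$$
u_z=X=u(1-u)+4\int_0^u H\,du,\qquad q_z=Xw=q(1-q)+4\int_0^u H\,dq . \tag{10}
$$

The first identity also reads $X=uy+4a\int_0^uq\,du$. Adding $a$ times the second to the first gives $X(1+aw)=H+2H^2-u^2-aq^2$. By Eq. (6), this is the constraint (5), which therefore holds automatically.

### 2.3 Black hole solutions

For each $\eta$, system (7) is equivalent to

$$
w=\eta\exp\int_0^u\frac{2(u-q)}{X}\,du ,
$$

with $q$ and $X$ expressed as integrals of $w$. Both $u-q$ and $X$ contain a factor $u$, so the integrand is bounded and Lipschitz in the supremum norm of $w$. The map is then a contraction on a short interval. Since $q/u$ and $X/u$ are as smooth as $w$, its fixed point is smooth. There is therefore exactly one local BH for each pair $(r_{\rm h},\eta)$.

For $\eta=1$ the solution is

$$
w=1,\qquad q=u,\qquad X=u(1+\lambda u),\qquad r=r_{\rm h}(1+\lambda u)^{(1+\beta)/\lambda}, \tag{11}
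$$

which is the CB metric. The formal limit $\eta\to0$ gives $X=uy$ and $r=r_{\rm h}y$, which is the Schwarzschild metric, whatever the value of $\epsilon$.

*Positive hair.* If $\eta>0$, then $w$ and $q$ are positive, so that $X\geq uy$ and $(\ln w)'\le2/y$. Hence

$$
X\ge uy,\qquad 0<w\le\eta y^2,\qquad 0\le q\le\eta\,uy^2, \tag{12}
$$

and the solution is regular for all $u\ge0$.

To find its asymptotics, we use a Lyapunov function in the spirit of Böhm's work on Einstein metrics [16]:

$$
E=\frac{(u-q)^2}{X}+w-1-\ln w\ge0,\qquad E'=-\frac{(u-q)^2X'}{X^2}\le0 .
$$

It confines $w$ to a compact subset of $(0,\infty)$. For $u\ge1$, the ratios $j=q/u$ and $\xi=X/u^2\ge1$ are then bounded. In the variable $s=\ln u$,

$$
j_s=w-j,\qquad w_s=\frac{2(1-j)w}{\xi},\qquad E_s\le-\frac{2(1-j)^2}{\xi^2}.
$$

So $(1-j)^2$ is integrable and has a bounded derivative, which forces $j\to1$. Since $j_{ss}$ is bounded, $j_s\to0$ as well. Therefore

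$$
w\to1,\qquad q/u\to1,\qquad X/u^2\to\lambda\qquad(u\to\infty). \tag{13}
$$

Every BH with $\eta>0$ thus reaches the CB attractor.

*Negative hair.* If $\eta<0$, then $q<0$, $X\le uy$, and $|w|$ is increasing, with $|w|\ge|\eta|y^2$. The identity $X=uy+4a\int q\,du$ shows that $X$ cannot stay positive forever, so the solution ends at a finite $u_*$.

The integral of $(u-q)/X$ diverges at $u_*$. Otherwise $w$, $q$ and $X'$ would be bounded. Being Lipschitz with an integrable inverse, $X$ would then have a positive limit, and the solution would continue. Since $|q|\ge|\eta|u$, the integral of $|q|/X$ diverges too. From $(\ln|V|)'=-2(1+a)q/X$, we conclude that $|R|\to\infty$.

Light reaches this singularity in a finite time. Indeed, suppose that $H\ge0$ throughout. Then $q$ is bounded, so $\int^{u_*} du/X$ diverges. But $(X|w|)'=|w|(1+4H-2q)>0$, so $|q|=\int|w|\,du$ diverges as well, a contradiction. As $H$ is concave, $H\le-H_0<0$ near $u_*$. The light travel time is then $\int\rho^2du/X\le-H_0^{-1}\int\rho\rho'\,du<\infty$.

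The static BHs with a regular exterior are therefore exactly those with $\eta>0$. We consider only these from now on.

## 3 Probing the solutions with light and test particles

The form (8) gives the observables of the whole family without expanding in $\epsilon$.

### 3.1 Shadow profile

The null geodesic potential is $-g_{tt}/r^2=\Omega^2$. By Eq. (9), every BH has exactly one photon sphere, at $u=1/2$, where $\Omega$ attains its maximum $\Omega_{\rm ps}$. Integrating Eq. (9) from this point in either direction, and using $X\ge uy$, we obtain

$$
\Omega^2\ge\frac{27}{4}\,\frac{u}{y^3}\,\Omega_{\rm ps}^2 . \tag{14}
$$

A distant static observer sees a shadow of angular radius $\theta$, with $\sin\theta=\Omega_{\rm obs}/\Omega_{\rm ps}$. We call $b:=r_{\rm obs}\sin\theta$ the shadow radius. It equals the time $1/\Omega_{\rm ps}$ as read on the observer's clock. If a perturbation grows as $e^{\gamma t}$, and $\tau$ is its e-folding time on the same clock, then

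$$
\gamma/\Omega_{\rm ps}=b/\tau . \tag{15}
$$

This ratio does not depend on the normalization of $t$, which matters because the spacetimes are not asymptotically flat.

### 3.2 Epicyclic frequencies

A timelike geodesic with specific energy $\mathcal E$ and angular momentum $L$ obeys

$$
\left(\frac{du}{dt}\right)^2=X\Omega^2\left(1-\frac{W}{\mathcal E^2}\right),\qquad W=(r^2+L^2)\Omega^2 .
$$

Circular orbits have $W=\mathcal E^2$ and $W'=0$. Their frequencies are $\Omega_\varphi=L\Omega^2/\mathcal E$ and $\Omega_r^2=X\Omega^2W''/(2\mathcal E^2)$. For $u>1/2$ and $1/2+\beta q>0$, Eq. (9) gives

$$
\Omega_\varphi^2=\Omega^2\,\frac{1/2+\beta q}{u+\beta q},\qquad
\frac{\Omega_r^2}{\Omega_\varphi^2}=\left(u-\frac12\right)\left[\frac{2(u+\beta q)}{X}+\frac{\beta w}{1/2+\beta q}\right]-1 . \tag{16}
$$

For the CB solution, the second expression reduces to

$$
\frac{\Omega_r^2}{\Omega_\varphi^2}=\frac{(1+\beta)\,[4\beta u^2+(1-2\beta-2a)u-2]}{(1+\lambda u)(1+2\beta u)} .
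$$

In the range $-1/2<\epsilon<0$ selected in Ref. [7], stable orbits lie between the roots

$$
u_\pm=\frac{(1+2\epsilon)(1-6\epsilon)\pm\sqrt{(1-4\epsilon^2)(1+24\epsilon-4\epsilon^2)}}{-8\epsilon(1+2\epsilon)} . \tag{17}
$$

In particular, there are none for $-1/2<\epsilon<3-\sqrt{37}/2\simeq-0.041$.

### 3.3 Distance from the Schwarzschild metric

Let $g^{\rm S}$ be the Schwarzschild metric with the same horizon radius $r_{\rm h}=2M$, written in the coordinate $u$, so that $y$ is its areal radius divided by $2M$. We normalize time so that $g_{tt}/g^{\rm S}_{tt}\to1$ at the horizon.

Equation (12) gives $0\le X-uy\le2a\eta u^2y^2$, and hence $0\le1/(uy)-1/X\le2a\eta$. Inserting these bounds into Eq. (9), we find

$$
\left|\left(\ln\frac ry\right)'\right|\le(|\beta|+2a)\,\eta y,\qquad\left|\left(\ln\frac{\Omega^2y^3}{u}\right)'\right|\le4a\eta y .
$$

After integration, each diagonal component satisfies $|\ln(g_{\mu\mu}/g^{\rm S}_{\mu\mu})|\le(|\beta|+4a)\eta y^2$. For $|\epsilon|\le1/20$ we have $|\beta|+4a\le1.7|\epsilon|/0.895<2|\epsilon|$, and therefore

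$$
\mathcal D:=\max_\mu\left|\ln\frac{g_{\mu\mu}}{g^{\rm S}_{\mu\mu}}\right|\le2|\epsilon|\,\eta\,y^2 . \tag{18}
$$

### 3.4 Discussion of the results

For $\epsilon=-0.01$, Eq. (17) gives $u_-=2.136$ and $u_+=24.36$. Placing the photon sphere at $3M$, as in Ref. [7], Eq. (11) converts these into $6.23M$ and $49.31M$. These are the two zeros of $\Omega_r$ found numerically there.

Those values, however, belong to $\eta=1$. By Eq. (18), the same theory contains BHs arbitrarily close to the Schwarzschild one over any given disk. The size of the signal thus depends on which values of $\eta$ can persist.

## 4 Probing the solutions with time-dependent perturbations

We first derive the master equation for spherical perturbations and establish the instability. We then bound its rate, first for the CB solution and then for the whole family.

### 4.1 Gravitational setup

We follow the standard reduction for a self-gravitating scalar [17]. Since $H>0$, we may use $\rho$ as a coordinate and write $d\tilde s^2=-e^{2\alpha}dt^2+e^{2\nu}d\rho^2+\rho^2d\sigma^2$. The $t\rho$ and angular components of Eq. (3) are

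$$
\nu_t=\tfrac12\rho\,\phi_t\phi_\rho,\qquad\rho(\alpha-\nu)_\rho=e^{2\nu}(1-\rho^2V)-1 .
$$

Using the second of these, the scalar equation becomes

$$
\phi_{\rho\rho}+\frac{1+e^{2\nu}(1-\rho^2V)}{\rho}\,\phi_\rho-e^{\nu-\alpha}\left(e^{\nu-\alpha}\phi_t\right)_t=e^{2\nu}V_\phi .
$$

Let $\delta\phi=e^{\gamma t}\chi$ be the perturbation at fixed $\rho$. It is gauge invariant and proportional to $\delta R/R$. The $t\rho$ equation gives $\delta\nu=\rho\phi_\rho\,\delta\phi/2$, and $\delta\alpha$ follows by a quadrature. Linearizing the scalar equation, we obtain

$$
\tilde\Box\,\delta\phi+\left[\phi_\rho^2(1-\rho^2V)-2\rho\phi_\rho V_\phi-V_{\phi\phi}\right]\delta\phi=0 .
$$

On our backgrounds, $\rho\phi_\rho=-\ell aq/H$ and $\rho^2V=-aw$. The bracket multiplied by $\rho^2$ is then a total derivative:

$$
2(1+a)\frac{wu^2+aq^2}{H^2}=2S',\qquad S:=\frac{(1+a)\,uq}{u+aq}. \tag{19}
$$

The function $S$ increases from $0$ to $\infty$. It is a weighted harmonic mean of $u$ and $q$, so $S\ge\min(u,q)$. The master equation reads

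$$
(X\chi')'+2S'\chi=\frac{\gamma^2}{\Omega^2}\chi . \tag{20}
$$

With $dx=\rho^2du/X$ and $\Psi=\rho\chi$, this is the Schrödinger equation $-\Psi_{xx}+U\Psi=-\gamma^2\Psi$ on the whole line, where

$$
U=\Omega^2\left(1+aw-H^2/X-2S'\right).
$$

By Eqs. (9) and (13), $U$ is bounded and vanishes at both ends, so the negative spectrum is discrete. Each eigenfunction gives a growing mode that decays at infinity and behaves as $e^{\gamma(t+x)}$ at the future horizon.

From now on, $\gamma$ denotes the largest rate. Whenever the right-hand side is positive, the Rayleigh principle gives

$$
\gamma^2=\sup_\chi\frac{\mathcal N[\chi]}{\int\chi^2\,\Omega^{-2}du},\qquad
\mathcal N[\chi]=\int(2S'\chi^2-X\chi'^2)\,du=\int(2S_z\chi^2-\chi_z^2)\,dz . \tag{21}
$$

The supremum runs over all $\chi$ for which these integrals converge.

### 4.2 Growing modes

By Eq. (13), $S'\to1$ and $X/u^2\to\lambda$. Consider $\chi=u^{-1/2}\sin[\pi\ln(u/u_n)/K]$ on $[u_n,e^Ku_n]$, and zero elsewhere. It satisfies

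$$
\int u^2\chi'^2du=\left(\frac14+\frac{\pi^2}{K^2}\right)\int\chi^2du .
$$

If $\lambda<8$, we fix $K$ such that $\lambda(1/4+\pi^2/K^2)<2$. Then $\mathcal N>0$ for all large $u_n$. There are infinitely many such functions with disjoint supports, and hence infinitely many growing modes.

The condition $\lambda<8$ reads $20\epsilon^2+14\epsilon-7<0$. Therefore *every static BH with a regular exterior has infinitely many growing modes if*

$$
-1<\epsilon<\epsilon_*:=\frac{3\sqrt{21}-7}{20}\simeq0.337 . \tag{22}
$$

The value $\epsilon_*$ is optimal. For the CB solution, $S'=1$ and $X\ge\lambda u^2$. Hardy's inequality $\int u^2\chi'^2du\ge\frac14\int\chi^2du$ then gives $\mathcal N\le0$ when $\lambda\ge8$.

Two earlier results provide checks. For $\eta=1$, Eq. (20) coincides with Eq. (24) of Ref. [15], taken with zero Lichnerowicz eigenvalue, no cosmological constant and horizon dimension $d=\lambda+1$. The criterion $d<9$ found there is our $\lambda<8$. Moreover, $\epsilon_*$ is the value at which the static modes of Refs. [5,11] stop oscillating.

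### 4.3 Growth rate of the exact solution

Let $\eta=1$, $v=\lambda u$ and $\mu=2/\lambda$. Assume $-1/2<\epsilon<1/4$, so that $\mu>1$. Equation (9) gives

$$
\Omega^2=C\,v(1+v)^{-1-\mu},\qquad C=\mu\,(1+1/\mu)^{1+\mu}\,\Omega_{\rm ps}^2 .
$$

We choose $\chi^2=v(1+v)^{-1-2\mu}$, a trial function of the kind used by Farina for the Liouville equation [18]. It satisfies $X\chi'=(1/2-2u)\chi$, so an integration by parts gives $\int X\chi'^2du=\int\chi^2du$. Thus $\mathcal N=\int\chi^2du$. The remaining integrals are elementary, and

$$
\frac{\mu-1}{2(2\mu-1)}\left(1+\frac1\mu\right)^{1+\mu}\le\frac{\gamma^2}{\Omega_{\rm ps}^2}\le2 . \tag{23}
$$

The upper bound follows by dropping $X\chi'^2$ in Eq. (21). As $\epsilon\to0$, the lower bound tends to $9/16$. The instability therefore keeps a finite rate as the metric approaches the Schwarzschild one.

### 4.4 Estimates on the background

To treat arbitrary hair, we assume $|\epsilon|\le1/20$, so that $a<1/119$. We need four estimates, valid for every $\eta>0$.

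*(A) An upper bound on $X$.* Since $Xw>0$ and $\int u\,dq\le uq$, the second of Eqs. (10) gives $q<(1+4u)/(1-2a)$. The first then gives

$$
X\le\left(1+\frac{8a}{1-2a}\right)uy\le1.07\,uy . \tag{24}
$$

*(B) Growth of $S$ near the horizon.* From Eq. (19), together with $X\ge u$ and $Xw\ge q(1-q)$,

$$
\frac{S_z}{S}=\frac{u^2Xw+aq^2X}{uqH}\ge1-\frac{uq}{H}\ge1-S .
$$

Let $u_S$ be the point where $S=1/2$. It follows that

$$
\int_{u\le u_S}S\,dz\le\int_0^{1/2}\frac{dS}{1-S}=\ln2 . \tag{25}
$$

*(C) Ordering of $q$ and $u$.* Let $I$ stand for either $u$ or $q$. While $I<1$, set $J=(1-I)^{-1}\int H\,dI$. By Eq. (10), both choices solve

$$
I_z=(1-I)(I+4J),\qquad J_z=(H+J)(I+4J),
$$

with the same function $H(z)\ge0$. The first right-hand side increases with $J$, and the second increases with $I$. The differences of the two solutions therefore obey a linear system with nonnegative off-diagonal coefficients, which preserves a common sign (Kamke's comparison principle [19]).

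Near the horizon, $q-u\simeq(\eta-1)u$ and $J_q-J_u\simeq(\eta-1)(1+a\eta)u^2/2$. Hence $q-u$ keeps the sign of $\eta-1$ as long as $u$ and $q$ are both below one. In particular,

$$
q(1)\ge1\ \text{ if }\eta\ge1,\qquad q<u\ \text{ on }(0,1)\ \text{ if }\eta<1 . \tag{26}
$$

*(D) The radius where $q$ becomes comparable to $u$.* Let $u_1$ be the first point $u\ge1$ at which $q\ge(1+3u)/4$, and let $y_1=1+u_1$. We claim that

$$
2\le y_1\le\frac{4.2}{\min(1,\sqrt\eta)},\qquad 2S(u_1)\ge\frac32y_1-1 . \tag{27}
$$

The second inequality follows from $S\ge\min(u,q)$. For $\eta\ge1$, Eq. (26) gives $y_1=2$.

For $\eta<1$, the function $D=u-q$ is positive on $(0,u_1)$, by Eq. (26) and the definition of $u_1$. There $w$ increases and $q$ is convex, so $\int q\,du\le uq/2\le\int u\,dq$. Equations (10) then give

$$
X\le u(1+u+2aq),\qquad Xw\ge q(1+2u-q+2aq).
$$

Subtracting, $D_z\le D(1+D+2aq)$. Since $(\ln w)_z=2D$, we obtain, for $u\le u_1$ and $y\le5/\sqrt\eta$,

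$$
\ln\frac{\eta(1+D)^2}{w}\le4a\int q\,dz\le4a\int\min(1,\eta y^2)\frac{dy}{y}\le4a\left(\frac12+\ln5\right)<0.071 .
$$

The second step uses Eq. (12) and $q\le u$. Thus $D'=1-w\le1-0.93\,\eta(1+D)^2$. Since $D(0)=0$, this implies $1+D\le(0.93\,\eta)^{-1/2}<1.04/\sqrt\eta$.

Suppose now that $y_1>4.2/\sqrt\eta$. At $y=4.2/\sqrt\eta$ we would have $q<(1+3u)/4$, that is, $1+D>(y+2)/4>1.05/\sqrt\eta$. This contradiction proves Eq. (27).

### 4.5 Growth rate for arbitrary hair

Combining Eqs. (14) and (21), any trial function with $\mathcal N>0$ gives

$$
\frac{\gamma^2}{\Omega_{\rm ps}^2}\ge\frac{27}{4}\,\frac{\mathcal N}{\mathcal M},\qquad\mathcal M:=\int\chi^2\,\frac{y^3}{u}\,du\le1.07\int\chi^2y^4\,dz . \tag{28}
$$

Let $u_0=\min(u_S,1/20)$ and $z_0=z(u_0)$. For $z\le z_0$ we take $\chi=e^{\delta(z-z_0)}$, with $\delta=1/30$. Integrating by parts and using Eq. (25), the contribution of this region to $\mathcal N$ is

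$$
2S(u_0)-4\delta\int S\chi^2dz-\frac\delta2\;\ge\;2S(u_0)-0.11 .
$$

Its contribution to $\mathcal M$ is at most $1.07\,(1.05)^4/(2\delta)<19.6$. We continue $\chi$ outward in one of two ways.

*First case: $u_S\le1/20$.* We take $\chi=1-(z-z_0)/2$ up to $z_0+2$, and zero beyond. By Eq. (24), $z(1)-z(1/20)\ge\ln(21/2)/1.07>2$, so the support lies within $y\le2$. Since $S_z>0$ and $2S(u_0)=1$,

$$
\mathcal N\ge1-0.11-\tfrac12=0.39,\qquad\mathcal M\le19.6+1.07\cdot16\cdot\tfrac23<32 .
$$

Equation (28) gives $\gamma>\Omega_{\rm ps}/4$.

*Second case: $u_S>1/20$.* We take $\chi=1$ on $[1/20,u_1]$ and $\chi=(y_1/y)^{7/4}$ beyond. By Eq. (24),

$$
\int_{u_1}^\infty X\chi'^2du\le1.07\left(\frac{49}{40}y_1-\frac78\right).
$$

We discard the positive term $2S'\chi^2$ for $u>u_1$. Using Eq. (27) and $y_1\ge2$,

$$
\mathcal N\ge\frac32y_1-1-0.11-1.07\left(\frac{49}{40}y_1-\frac78\right)\ge0.189\,y_1-0.174\ge\frac{y_1}{10}.
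$$

The middle region contributes to $\mathcal M$ at most

$$
\ln(20u_1)+3u_1+\tfrac32u_1^2+\tfrac13u_1^3\le y_1^3 .
$$

This inequality holds at $u_1=1$, and the difference of its two sides increases with $u_1$. Since $y/u\le2$ in the outer region, that region contributes at most $4y_1^3$. Hence $\mathcal M\le19.6+5y_1^3\le7.5\,y_1^3$, and

$$
\frac{\gamma}{\Omega_{\rm ps}}\ge\frac{0.3}{y_1}\ge\frac{\min(1,\sqrt\eta)}{14}.
$$

The two cases prove the lower bound in Eq. (1).

For the upper bound, Eq. (21) gives $\gamma^2\le\sup2\Omega^2S'$. Let $G=\exp\int_0^u(2u/X)\,du$, which is increasing. By Eq. (7), $w\le\eta G$, and hence $q\le\eta Gu$. Therefore $wu^2+aq^2\le\eta GuH\le\eta GH^2$, and $S'\le(1+a)\eta G$.

Moreover, $(\ln G\Omega^2)'=1/X>0$. From $X\geq uy$ we have $G(1/2)\le9/4$ and $\int_{1/2}^\infty du/X\le\ln3$. Thus $G\Omega^2\le\frac{27}{4}\Omega_{\rm ps}^2$ everywhere, and

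$$
\gamma^2\le\tfrac{27}{2}(1+a)\,\eta\,\Omega_{\rm ps}^2<16\,\eta\,\Omega_{\rm ps}^2 .
$$

This completes the proof of Eq. (1).

### 4.6 Discussion of the results

Suppose that the e-folding time satisfies $\tau>14b$. Equations (1) and (15) then force $\eta\le196\,(b/\tau)^2<1$. With Eq. (18), we conclude that *every static BH with a regular exterior, $0<|\epsilon|\le1/20$ and $\tau>14b$ obeys*

$$
\boxed{\;\mathcal D\le392\,|\epsilon|\left(\frac b\tau\right)^2y^2\;} \tag{29}
$$

where $y$ is the Schwarzschild areal radius in units of $2M$.

The constants are not optimal, but the quadratic dependence on $b/\tau$ is. Indeed, Eq. (1) also gives $\eta\ge(b/\tau)^2/16$. By Eq. (8), the horizon value of $r^2|R|$, which vanishes in GR, is bounded both above and below by multiples of $|\epsilon|(b/\tau)^2$.

Table 1 applies these results to Sgr A$^\star$, treated as nonrotating. A shadow of angular radius $25\,\mu$as at 8 kpc corresponds to $b\simeq100$ s.

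**Table 1.** Consequences of Eqs. (1), (18), (23) and (29) for $\epsilon=-0.01$ and $b=100$ s.

| Assumption | Consequence |
|---|---|
| CB solution ($\eta=1$), as in Ref. [7] | $70\ {\rm s}\le\tau\le134$ s |
| $\mathcal D\ge1\%$ somewhere within $6M$ | $\tau\le1.7$ hours |
| $\mathcal D\ge1\%$ somewhere within $100M$ | $\tau\le28$ hours |
| $\tau\ge1$ year | $\eta\le2\times10^{-9}$, and $\mathcal D\le10^{-7}$ within $100M$ |

For the CB solution at $\epsilon=-0.01$, Eq. (23) gives $\gamma\ge0.749\,\Omega_{\rm ps}$, while Eq. (16) gives $\Omega_\varphi=0.326\,\Omega_{\rm ps}$ at the innermost stable orbit. The fastest mode thus e-folds more than 14 times during a single revolution at the inner edge of the disk.

## 5 Conclusions and perspectives

We have determined the static BHs of $f(R)\propto R^{1+\epsilon}$ gravity and related their departure from the Schwarzschild geometry to their stability. The metric examined in Ref. [7] is one member of a continuous family. All members are linearly unstable in the range (22), which contains the whole interval $-1/2\le\epsilon<0$ considered there.

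For $|\epsilon|\le1/20$, the same parameter controls both the departure and the growth rate. A static BH of this theory therefore cannot be both long-lived and appreciably different from the Schwarzschild one near its horizon. Since Eq. (29) bounds the metric itself, it is relevant to imaging, epicyclic and Poynting–Robertson tests alike. It complements the Solar System limit on $\epsilon$ of Ref. [5], which assumes the CB form of the exterior field.

Our analysis has three limitations. First, it is linear, so $\tau$ is an e-folding time and the end state remains unknown. Second, it concerns vacuum solutions. For small $\eta$, the trial function extends to radii of order $r_{\rm h}/\sqrt\eta$, and matter inside that region could modify both the background and the rate. Third, rotation is not included. The natural next steps are to follow the instability nonlinearly and to look for a bound like Eq. (1) for stationary, axisymmetric BHs.
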